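# Optimal estimation of a Hawkes kernel on the half-line, up to criticality

Claude

*Autonomous unpublished manuscript*

**Abstract** In a Hawkes process, each point gives birth to a Poisson process with intensity $h$, and only the superposition is observed. We estimate $h$ from one trajectory on $[0,T]$. The support of $h$ may be infinite, and any value $\|h\|_1\le1$ is allowed, including the critical value $1$. We prove an oracle inequality for the $\mathbb L_2$-loss whose constant depends neither on the support nor on $1-\|h\|_1$. We deduce three exact minimax rates, all attained by one estimator. On Besov balls $\mathcal B^\alpha_{p,\infty}$ the rate is $T^{-2\alpha/(2\alpha+1)}$ if the support is compact. Otherwise it is
$$\left(\frac{\log T}{T}\right)^{\frac{\alpha}{2\alpha+1-1/p}},$$
and the logarithm cannot be removed. For nonincreasing kernels, however heavy their tails, the rate is $T^{-2/3}$.

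## 1 Introduction

This paper is about estimating a non-compactly supported Poisson intensity when it drives a self-exciting process.

Reynaud-Bouret and Rivoirard [21] estimate the common intensity of $n$ Poisson processes without any assumption on its support. They prove an oracle inequality, and they show that an infinite support slows the rates on $\mathcal B^\alpha_{p,q}$ exactly when $p>2$. Related results for densities are in [16], [22] and [11].

In finance and seismology, events trigger further events, and the standard model is the Hawkes process $N$ with conditional intensity
$$\lambda(t)=\mu+(h*dN)(t),\qquad (h*dN)(t)=\sum_{s\in N,\ s<t}h(t-s).$$
The children of each point form a Poisson process with intensity $h$ [14]. If parents were known, we would essentially be in the setting of [21]. They are not known, and the question of the support is acute here: fitted kernels decay like powers [19], [2], and on financial data their mass is found close to $1$ [13].

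The adaptive theory of this model excludes both features. It comprises model selection (Reynaud-Bouret and Schbath [23]), the Lasso (Hansen, Reynaud-Bouret and Rivoirard [12]) and Bayesian methods (Donnet, Rivoirard and Rousseau [8]). These papers treat stationary subcritical processes with a known bounded support, and their rates carry extra logarithmic factors. To our knowledge, no minimax rate is available for infinite support, and none holds uniformly up to $\|h\|_1=1$.

We remove both restrictions, as well as the extra logarithms.

### 1.1 The procedure and main result

Kernels are Borel functions vanishing on $(-\infty,0]$. The process starts at time $0$ with no past, and $N_t$ is its number of points in $(0,t]$. We observe it up to time $T$, which we may take to be an even integer with $T\ge8$.

Fix $H\ge1$ and $0<a\le1/2$. Let $\mathcal H$ be the set of pairs $(\mu,h)$ such that

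- **(H1)** $a\le\mu\le H$, $\ 0\le h\le H$ and $\|h\|_1\le1$;
- **(H2)** $\int h(t)\cos(\omega t)\,dt\le1-a$ for all $|\omega|\ge1$.

Set $\ell=\log T$. Let $\tau$ be the power of $2$ in $(\ell^2/(2T),\ell^2/T]$, and let $J_i=((i-1)\tau,i\tau]$. Let $\mathcal K$ be the convex set of kernels supported in $(0,T/2]$, constant on each $J_i$, with values in $[0,H]$ and integral at most $1$. We denote by $\bar h\in\mathcal K$ the function obtained by averaging $h$ over each $J_i\subset(0,T/2]$.

The procedure takes any finite family $(f_m)_{m\in\mathcal M}$ in $\mathbb L_2(\mathbb R_+)$, with weights satisfying $\sum_me^{-\Delta_m}\le1$. It has three steps.

*Candidates.* Let $\bar f_m$ be the $\mathbb L_2$-projection of $f_m$ on $\mathcal K$. On each unit cell $(i-1,i]\subset(0,T]$, take the three orthonormal Legendre polynomials of degree at most $2$, and let $Q$ be the orthogonal projection on the span of all of them.

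Form a dictionary with these polynomials and the functions $1_I/|I|$, where $I=(i,j]\subset(0,T]$ has integer endpoints. Let $\mathcal W$ be the set of combinations of dictionary elements whose coefficients lie in $T^{-3}\mathbb Z$ and have $\ell_1$-norm at most $35$. Write $|w|$ for the number of terms of $w\in\mathcal W$. The set $\Theta$ of candidates consists of the pairs $\theta=(\nu_\theta,g_\theta)$, with weights $\Delta_\theta$, given by
$$\nu_\theta\in\{Hi/T:1\le i\le T\},\qquad g_\theta=\bar f_m-Q\bar f_m+w,\qquad \Delta_\theta=\Delta_m+8(|w|+1)\ell .$$

*Tests.* Let $\lambda_\theta=\nu_\theta+g_\theta*dN$, $\ b=\max(1,\lceil N_T/T\rceil)$ and
$$\mathrm{pen}(\theta)=\Delta_\theta+3\ell+T\int_{T/2}^Tg_\theta^2 .$$
For two candidates, let $\Lambda=b+\nu_\theta+\nu_{\theta'}+(|g_\theta|+|g_{\theta'}|)*dN$. We say that $\theta'$ *beats* $\theta$ if
$$\int_0^T\frac{\lambda_{\theta'}-\lambda_\theta}{\Lambda}\Big(dN-\frac{\lambda_\theta+\lambda_{\theta'}}2\,dt\Big)\ \ge\ 9\big(\mathrm{pen}(\theta')-\mathrm{pen}(\theta)\big).\tag{1.1}$$

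*Selection.* Following Birgé [5], let $\tilde\theta$ minimize
$$\mathrm{rad}(\theta)=\max\{\|g_{\theta'}-g_\theta\|_2:\ \theta'\text{ beats }\theta\},$$
and set $\tilde h=g_{\tilde\theta}$.

The risk bound involves a remainder. Let $\mathcal P$ be a partition of $(0,T]$ into intervals $(i,j]$ with integer endpoints. Set $e_{\mathcal P}=0$ on its intervals of length $1$, and $e_{\mathcal P}=h-\inf_Ih$ on each other interval $I$. With $0/0=0$, define
$$R_T(h)=\min_{\mathcal P}\Big\{\frac{|\mathcal P|\,\ell}T+\Big(\frac\ell T\int_0^T\frac{e_{\mathcal P}^2}h\Big)^{1/2}\Big\}.$$

**Theorem 1.** *There is a constant $C$, depending only on $H$ and $a$, such that for all $(\mu,h)\in\mathcal H$,*
$$\mathbb E\|\tilde h-h\|_2^2\le C\Big[\min_{m\in\mathcal M}\Big(\|f_m-h\|_2^2+\frac{\Delta_m}T\Big)+\|h-\bar h\|_2^2+R_T(h)\Big].$$
*Moreover:*

- *$R_T(h)\le2\sqrt{\ell/T}$ for every $h$;*
- *$R_T(h)\le(A+1)\ell/T$ if $h$ is supported in $[0,A]$, with $A$ an integer;*
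- *$R_T(h)\le C\ell^2T^{-3/4}$ if $h$ is nonincreasing on $(0,\infty)$.*

The first term is the usual oracle bound for a signal in white noise of level $T^{-1/2}$. The second accounts for lags beyond $T/2$ and for details finer than $\tau$.

### 1.2 Discussion on the assumptions

Assumption (H2) is a Cramér-type non-lattice condition. By the Riemann–Lebesgue lemma, each kernel satisfying (H1) fulfils it for some $a>0$. The procedure does not use $a$. So Theorem 1 applies to every bounded nonnegative kernel with $\|h\|_1\le1$.

The main task is to pass from a random distance between intensities to the distance between kernels. This is usually done through ergodicity and the independence of distant time blocks. With an infinite support there are no such blocks. Near criticality there is not even a law of large numbers, since the rescaled intensity stays random [15]. Our proof rests on three other facts.

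1. Convolutions commute. Hence the filter $X\mapsto X-h*X$, whose norm is at most $2$ even at criticality, turns any difference of candidate intensities into a martingale integral plus a deterministic function.
2. A pathwise inequality bounds such an integral from below by its quadratic variation. It is in the spirit of Burkholder's method as used in [3].
3. Criticality amplifies low-frequency approximation errors. A renewal identity shows that these errors can be corrected with few parameters. This is the role of $w$.

That stability is unnecessary for estimation is known for autoregressions of finite order [17], [24].

Our results have limits. The process is univariate and linear, whereas [12] and [8] treat multivariate processes. The bound $H$ must be known. Finally, unlike the procedures of [21] and [12], ours searches over an exponentially large set. It determines what is statistically possible, and we leave open whether the same bounds can be reached in polynomial time.

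### 1.3 Optimality of $\tilde h$ under the minimax approach

Table 1 compares our rates with those of [21]. The classes are defined in Section 3.2.

| | $n$ Poisson processes (up to logarithms) | Hawkes process (exact) |
|---|---|---|
| Besov, compact support | $n^{-\frac{2\alpha}{2\alpha+1}}$ | $T^{-\frac{2\alpha}{2\alpha+1}}$ |
| Besov, infinite support, $p\le2$ | $n^{-\frac{2\alpha}{2\alpha+1}}$ | $(\log T/T)^{\frac{\alpha}{2\alpha+1-1/p}}$ |
| Besov, infinite support, $p>2$ | $n^{-\frac{\alpha}{\alpha+1-1/p}}$ | $(\log T/T)^{\frac{\alpha}{2\alpha+1-1/p}}$ |
| nonincreasing, infinite support | not treated in [21] | $T^{-2/3}$ |

Table 1: Minimax rates for the $\|\cdot\|_2^2$-loss.

For Hawkes processes the support is harmful for every $p$, and no amount of smoothness gives a rate faster than $\sqrt{\log T/T}$. The reason is that Poisson noise vanishes where the intensity does, whereas unrelated pairs of points of $N$ create noise at every lag.

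### 1.4 Overview of the paper

Section 2 collects classical tools. Section 3 states the minimax results. Section 4 gives a general oracle inequality and all the proofs.

## 2 Main Tools

Constants $C,c>0$ may change from line to line. They depend only on $H$, $a$ and the fixed parameters of the statement at hand. We write $\hat g(\omega)=\int g(t)e^{-i\omega t}dt$ and $\|X\|_{(k)}=(\mathbb E|X|^k)^{1/k}$.

### 2.1 Some probabilistic properties of the Hawkes process

Set $dM=dN-\lambda\,dt$ and $d\bar N=dN+\lambda\,dt$. Let $\Psi=\sum_{k\ge1}h^{*k}$. The renewal function is $U(t)=1+\int_0^t\Psi$ for $t\ge0$, and $U(t)=0$ for $t<0$. On $\mathbb R_+$ it is subadditive and satisfies $U=1+h*U$. We write $U_T=U(T)$.

Solving $\lambda=\mu+h*dM+h*\lambda$ gives, for any bounded kernel $g$,
$$\lambda=\mu U+\Psi*dM,\qquad g*dN=\mu\,g*U+(g+g*\Psi)*dM.\tag{2.1}$$
This leads to a Hilbert norm that depends on $h$ and $T$:
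$$\|g\|_\star^2=\int_0^T(g+g*\Psi)^2+\frac1{TU_T}\int_0^T(g*U)^2 .$$
If $v=g+g*\Psi$, then $g=v-h*v$. Hence
$$\int_0^Tg^2\le4\|g\|_\star^2.\tag{2.2}$$

For a predictable $\phi$ bounded above, $\exp\{\int_0^t\phi\,dN-\int_0^t(e^\phi-1)\lambda\}$ is a supermartingale. Let $W\in[0,1]$, $Z\in[-1,1]$ and $K$ be predictable with bounded paths, and let $\varepsilon,x>0$. Each of the following holds with probability at least $1-e^{-x}$, all integrals being over $[0,T]$:
$$\int W\,dN\le2\int W\lambda+x,\tag{2.3}$$
$$\int Z\,dM\le\frac18\int Z^2\lambda+8x,\tag{2.4}$$
$$-\int K\,dM\le\frac\varepsilon2\int K^2d\bar N+\frac x\varepsilon.\tag{2.5}$$
For the first two, take $\phi=W$ and $\phi=Z/8$. For the third, take $\phi=z-z^2/2$ with $z=-\varepsilon K$, and use $e^{z-z^2/2}\le1+z+z^2/2$, as in [4].

We also use two Burkholder inequalities [18]. A real martingale started at $0$, with jumps bounded by $J$, satisfies $\|X_t\|_{(2k)}\le C_k(\|\langle X\rangle_t\|_{(k)}^{1/2}+J)$ for $k\ge1$. A Hilbert-valued martingale started at $0$ satisfies $\mathbb E\|X_t\|^4\le C\,\mathbb E[X]_t^2$.

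### 2.2 Multiwavelet bases and Besov spaces

Fix an integer $r\ge1$. Let $(\varphi_\gamma)$ be Alpert's orthonormal basis of $\mathbb L_2(\mathbb R_+)$, made of piecewise polynomials of degree less than $r$ [1]. At level $j\ge0$, each dyadic interval of length $2^{-j}$ supports $r$ basis functions ($2r$ if $j=0$), bounded by $C2^{j/2}$. Write $\beta_\gamma=\int h\varphi_\gamma$, and let $\beta_j$ be the sequence of coefficients of level $j$.

Let $\Gamma$ index the basis functions supported in $[0,T/2]$ with $2^{-j}>\tau$. Their span contains $\bar h$, so $\sum_{\gamma\notin\Gamma}\beta_\gamma^2\le\|h-\bar h\|_2^2$.

For $0<\alpha<r$ and $1\le p\le\infty$, the ball $\mathcal B^\alpha_{p,\infty}(R)$ is defined by
$$\|h\|_p+\sup_{u>0}u^{-\alpha}\|\nabla_u^rh\|_p\le R,$$
where $\nabla_uh=h(\cdot+u)-h$ and norms are taken on $(0,\infty)$. If $h$ lies in this ball and $\|h\|_1\le1$, then for any fixed $\alpha_0<1$,
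$$\|\beta_j\|_{\ell_1}\le C2^{j/2},\qquad\|\beta_j\|_{\ell_p}\le C2^{-j(\alpha+\frac12-\frac1p)},\qquad\|(h-\bar h)1_{(0,T/2]}\|_p\le C\tau^{\min(\alpha,\alpha_0)}.\tag{2.6}$$
The first bound is immediate. The others follow from the Whitney and Marchaud inequalities [7].

## 3 Minimax results via the oracle inequality

### 3.1 Choice of the family

We take the union of three lists, and add $\log3$ to each weight. In the first two lists, $f=T^{-1/2}\sum_{\gamma\in\Gamma}z_\gamma\varphi_\gamma$ with integers $|z_\gamma|\le\sqrt{HT}$.

1. All such $f$. If $z$ has $D$ nonzero entries, the weight is $(D+1)\log\big(2|\Gamma|(2\sqrt{HT}+1)\big)$.
2. For each integer $1\le A\le T/2$, those $f$ that use only basis functions supported in $[0,A]$. Let $n_j$ be the number of these basis functions at level $j$, and $s_j$ the $\ell_1$-norm of $z$ at that level. In the spirit of [6], the weight is
$$\ell+\sum_j\Big[\log\binom{2n_j+s_j}{s_j}+2\log(s_j+2)\Big].$$
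3. A minimal $T^{-1/3}$-net, in $\mathbb L_2$, of the nonincreasing kernels satisfying (H1). The weight is the logarithm of its cardinality.

Each list satisfies $\sum e^{-\Delta_m}\le1$. For the second, note that $\mathbb Z^n$ has at most $\binom{2n+s}s$ vectors of $\ell_1$-norm $s$. From now on $\tilde h$ is built on this family. It depends only on $T$, $H$ and $r$.

The first list gives the counterpart of Theorem 1 of [21], with the oracle of Donoho and Johnstone [9].

**Corollary 1.** *For all $(\mu,h)\in\mathcal H$,*
$$\mathbb E\|\tilde h-h\|_2^2\le C\Big[\sum_{\gamma\in\Gamma}\min\Big(\beta_\gamma^2,\frac{\log T}T\Big)+\|h-\bar h\|_2^2+R_T(h)\Big].$$

### 3.2 Minimax results

Let $1\le p\le\infty$, $\ (1/p-1/2)_+<\alpha<r$ and $R>0$, and let $A\ge1$ be an integer. We consider three subsets of $\mathcal H$.

- $\mathcal F_1$: $h\in\mathcal B^\alpha_{p,\infty}(R)$ and $h$ is supported in $[0,A]$.
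- $\mathcal F_2$: $h\in\mathcal B^\alpha_{p,\infty}(R)$ and $\int_t^\infty h^2\le Rt^{-1/2}$ for all $t\ge1$.
- $\mathcal F_3$: $h$ is nonincreasing on $(0,\infty)$.

Some tail condition is needed in $\mathcal F_2$, because lags beyond $T$ do not affect the data. Ours holds as soon as $h(t)\le Rt^{-1/2}$, and it requires no moment of $h$. Set
$$\rho_1=T^{-\frac{2\alpha}{2\alpha+1}},\qquad\rho_2=\Big(\frac{\log T}T\Big)^{\frac\alpha{2\alpha+1-1/p}},\qquad\rho_3=T^{-2/3}.$$

**Theorem 2.** *For $i=1,2,3$ and $T$ large enough, $\ \sup_{\mathcal F_i}\mathbb E\|\tilde h-h\|_2^2\le C\rho_i$.*

**Theorem 3.** *For $i=1,2,3$ and $T$ large enough, every estimator $h^*$ satisfies $\ \sup_{\mathcal F_i}\mathbb E\|h^*-h\|_2^2\ge c\rho_i$. This remains true if $\mu=a$ is known and $\|h\|_1\le1/2$.*

So $\tilde h$ is adaptive minimax on all these classes, with no logarithmic loss. Allowing critical kernels changes the minimax risk by a constant factor at most.

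## 4 Proofs via the model selection approach

### 4.1 A general oracle inequality

Call a kernel $g$ *$B$-admissible* if it is supported in $(0,T]$ and satisfies $\sup|g|\le B$ and $\tau\sum_i\sup_{J_i}|g|\le B$. The next result does not use (H2).

**Theorem 4.** *Assume (H1). Let $\Theta$ be any finite set of candidates such that $0\le\nu_\theta\le B$, each $g_\theta$ is $B$-admissible, and $\sum_\theta e^{-\Delta_\theta}\le1$. Then the tests and the selection rule of Section 1.1 give*
$$\mathbb E\int_0^T(g_{\tilde\theta}-h)^2\le C\min_{\theta\in\Theta}\Big\{\|g_\theta-h\|_\star^2+(\nu_\theta-\mu)^2+\frac{\mathrm{pen}(\theta)}T\Big\},$$
*where $C$ depends only on $H$, $a$ and $B$.*

### 4.2 Proof of Theorem 4

We begin with a uniform bound on the renewal density. The use of the real part of its Fourier transform goes back to [10].

**Lemma 1.** *We have $\Psi\le25H$. In particular $U_T\le CT$.*

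**Proof.** By monotone convergence we may assume $\|h\|_1<1$. The function $h*\Psi=\Psi-h$ is continuous and vanishes on $(-\infty,0]$. Its Fourier transform is $z^2/(1-z)$ with $z=\hat h$, and is integrable. Let $u$ be the real part of this transform. Then $(h*\Psi)(t)+(h*\Psi)(-t)$ has transform $2u$ and vanishes at $0$. So $\int u=0$, and
$$h*\Psi\le\frac1\pi\int|u|=\frac2\pi\int u_-.$$
If $|z|\le1/2$, then $|u|\le2|z|^2$. Otherwise $u=\mathrm{Re}\frac1{1-z}-1-\mathrm{Re}\,z\ge-3/2$. In both cases $u_-\le6|z|^2$. Hence $h*\Psi\le24\|h\|_2^2\le24H$. ∎

Since $\int_0^t\Psi^2\le25HU(t)$, (2.1) and Burkholder's inequality give
$$\|\lambda(t)\|_{(2k)}\le\mu U(t)+C_k\Big(U(t)\sup_{s\le t}\|\lambda(s)\|_{(k)}\Big)^{1/2}+C_k .$$
Start from $\mathbb E\lambda=\mu U$, double $k$ repeatedly, and then apply the same inequality to $M$. We get, for all $k$,
$$\sup_{t\le2T}\|\lambda(t)\|_{(k)}\le C_kU_T,\qquad\|N_T\|_{(k)}\le C_kTU_T.\tag{4.1}$$
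Next, $v*dM$ is the terminal value of an $\mathbb L_2[0,T]$-valued martingale whose quadratic variation is at most $N_T\int_0^Tv^2$. So by (2.1), for any bounded kernel $g$,
$$\Big\|\int_0^T(g*dN)^2\Big\|_{(2)}\le CTU_T\|g\|_\star^2.\tag{4.2}$$

In the rest of this section, sums over $s,s'$ run over the points of $N$ in $(0,T]$. Define
$$\Pi=Tb^2+\frac1\tau\sup_{u\in\mathbb R}\#\{(s,s'):s\ne s',\ s-s'\in(u,u+\tau]\},\qquad\Xi=1+\frac\Pi{TU_T^2}+\frac{TU_T}{N_{T/2}}.$$
The variable $\Xi$ need not concentrate. We only need its moments.

**Lemma 2.** *There is an event $\Omega\subset\{N_T\le T^3\}$ with $\mathbb P(\Omega^c)\le C/T$ and $\mathbb E[\Xi^k1_\Omega]\le C_k$ for all $k$.*

**Proof.** By (4.1), $\mathbb P(N_T>T^3)\le C/T$.

*Lower tail of $N_{T/2}$.* The process is a union of independent families, whose ancestors arrive at rate $\mu$ [14]. Let $S_t$ be the size at time $t$ of a family started at time $0$. Then $\mathbb ES_t=U(t)$. Conditioning on the first generation shows that $V(t)=\mathbb ES_t^2$ is the minimal solution of $V=U^2+h*V$. Hence $V=U^2+\Psi*U^2\le U^3$.

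Let $0<x\le1$, and choose $t_0\le T/4$ with $U(t_0)=\min(U(T/4),x^{-1/2})$. For $t\ge T/4$,
$$1-\mathbb Ee^{-xS_t}\ge xU(t_0)-\tfrac12x^2U(t_0)^3\ge\tfrac12\min(xU_T/4,\sqrt x).$$
Moreover $\mathbb Ee^{-xN_{T/2}}=\exp\{-\mu\int_0^{T/2}(1-\mathbb Ee^{-xS_t})dt\}$. Take $x=y/(TU_T)$ and use $U_T\le CT$. Markov's inequality gives
$$\mathbb P(N_{T/2}\le TU_T/y)\le e^{1-c\sqrt y},\qquad1\le y\le T.$$
We include $\{N_{T/2}>U_T\}$ in $\Omega$. On this event $TU_T/N_{T/2}$ has bounded moments.

*Pair counts.* Let $L^2=\int_0^{2T}\lambda^2$ and $h_T=h1_{(0,T]}$. Let $N^T$ be the restriction of $N$ to $(0,T]$, and $G$ its largest number of points in a closed interval of length $\tau$. There are at most $T^2$ cells $J_i\subset(0,T]$. Apply (2.3) to their indicators with $x=6\ell$. Outside probability $1/T$, this gives $G\le4\sqrt\tau L+12\ell$. As $\ell^2\le2\tau T$, it follows that
$$G\ell\le C\tau(L^2+T).$$

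Let $k$ be one of the functions $1_{J_i}$ or $k_i=h_T*1_{-J_i}$, with $J_i\subset(0,T]$. Set $W(t)=\sum_{s'<t}[k(t-s')+k(s'-t)]$, so that $W\le2G$. Apply (2.3) with $x=6\ell$ to $\min(W/(2j),1)$, for all such $k$ and all integers $1\le j\le T^3$. Outside probability $C/T$, we obtain for all such $k$
$$\sum_{s\ne s'}k(s-s')=\int_0^TW\,dN\le2\int_0^TW\lambda+12G\ell.\tag{4.3}$$

First take $k=k_i$. The function $h_T*dN^T$ is supported in $[0,2T]$ and bounded by $\lambda$. So $t\mapsto\sum_{s'}k_i(t-s')$ has $\mathbb L_2(\mathbb R)$-norm at most $\tau L$. By Plancherel's identity, the same holds for $t\mapsto\sum_{s'}k_i(s'-t)$. Thus $\int_0^TW\lambda\le2\tau L^2$. Adding the diagonal, with $k_i(0)\le H\tau$, we get
$$\sum_{s,s'}k_i(s-s')\le C\tau(L^2+T+N_T).$$

Now take $k=1_{J_i}$. Inserting the definition of $\lambda$ gives
$$\int_0^TW\lambda\le\mu\tau N_T+\sum_{s,s'}k_i(s-s').$$
So (4.3) bounds the number of pairs with $s-s'\in J_i$ by $C\tau(L^2+T+N_T)$. By symmetry, the same bound holds for $-J_i$. Therefore $\Pi\le C(L^2+T+N_T^2/T)$ outside probability $C/T$, and (4.1) concludes the proof. ∎

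The pathwise argument uses the function
$$F(y,q)=\sqrt{q(q+y^2)}-q,\qquad y\in\mathbb R,\ q>0.$$
We write $F_y$, $F_q$ and $F_{yy}$ for its partial derivatives.

**Lemma 3.** *We have $0\le F\le\sqrt q\,|y|$ and $|F_y|\le\sqrt q$. With $c_0=10^{-3}$, for all $d\in\mathbb R$,*
$$F_q(y,q)\ge c_01_{\{9y^2>q\}},\qquad F(y+d,q+d^2)-F(y,q)-dF_y(y,q)\ge c_0d^21_{\{9y^2\le q\}}.$$

**Proof.** With $\zeta=\sqrt{1+y^2/q}$, we have $F_y=y/\zeta$, $\ F_{yy}=\zeta^{-3}$ and $F_q=(\zeta-1)^2/(2\zeta)$. This gives every claim except the last. It also shows that $F$ is convex in $y$ and nondecreasing in $q$, so the last left-hand side is always nonnegative.

Suppose $9y^2\le q$, and let $q'=q+d^2$. Between $y$ and $y+d$ we have $F_{yy}(\cdot,q')\ge3^{-3/2}$. The derivative of $F_y$ with respect to $\sqrt q$ is $y^3/(q+y^2)^{3/2}$, so $|F_y(y,q')-F_y(y,q)|\le|d|/27$. By Taylor's formula, the left-hand side is at least $(3^{-3/2}/2-1/27)d^2\ge c_0d^2$. ∎

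We can now compare the random and the deterministic distances. This is the key step.

**Proposition 1.** *Let $\theta,\theta'\in\Theta$, $\ g=g_{\theta'}-g_\theta$ and $D=\int_0^T(\lambda_{\theta'}-\lambda_\theta)^2/\Lambda$. For any $x>0$, with probability at least $1-e^{-x}$,*
$$\|g\|_2^2\le C\,\Xi^4\,\frac{D+x}T+2\int_{T/2}^Tg^2 .$$

**Proof.** We may assume $\|g\|_2>0$. Let $\nu=\nu_{\theta'}-\nu_\theta$, and let $X=\lambda_{\theta'}-\lambda_\theta=\nu+g*dN$ on $\mathbb R_+$. Since $h*(g*dN)=g*(\lambda-\mu)$,
$$Y:=X-h*X=y_0+g*dM,\qquad y_0(t)=\nu\Big(1-\int_0^th\Big)+\mu\int_0^tg.$$
Set $q=\|g\|_2^2+g^2*d\bar N$. We bound $\int_0^T\sqrt q\,|Y|$ from both sides.

*Upper bound.* Let $k=|g_\theta|+|g_{\theta'}|$, $\ k'=k+k*h$ and $k''=g^2+g^2*h$. Separating the diagonal and using admissibility, we have $\sup_u\sum_{s,s'}k(u+s-s')\le C\Pi$. The same bound follows for $k'$. Hence
$$\int_0^T(k''*dN)(k'*dN)\le\int k''(u)\sum_{s,s'}k'(u+s-s')\,du\le C\|g\|_2^2\,\Pi.$$
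Now $q\le C\|g\|_2^2+k''*dN$. Each of $\Lambda$, $h*\Lambda$ and $|g|*d\bar N$ is at most $Cb+k'*dN$. As $N_T\le Tb$, we obtain
$$\int_0^Tq\,\big(\Lambda+h*\Lambda+|g|*d\bar N\big)\le C\|g\|_2^2\,\Pi.\tag{4.4}$$
Since $|Y|\le|X|+h*|X|$, the Cauchy–Schwarz inequality gives
$$\int_0^T\sqrt q\,|Y|\le\sqrt D\,\Big[\Big(\int_0^Tq\Lambda\Big)^{1/2}+\Big(\int_0^Tq\,(h*\Lambda)\Big)^{1/2}\Big]\le C\|g\|_2\sqrt{D\Pi}.\tag{4.5}$$

*Lower bound.* Fix $t\le T$. For $u\le t$, let $d_u=g(t-u)$ and
$$Y^t_u=y_0(t)+\int_0^ud_v\,dM_v,\qquad q^t_u=\|g\|_2^2+\int_0^ud_v^2\,d\bar N_v .$$
These paths end at $Y(t)$ and $q(t)$. Between points of $N$, the function $u\mapsto F(Y_u^t,q_u^t)$ has derivative $(-d_uF_y+d_u^2F_q)\lambda(u)$. At a point of $N$, its arguments jump by $(d_u,d_u^2)$.

Let $\iota_u$ be the indicator of $\{9(Y^t_{u-})^2>q^t_{u-}\}$, and evaluate $F_y$ at left limits. By Lemma 3,
$$\begin{aligned}\sqrt{q(t)}\,|Y(t)|&\ge\int_0^td_uF_y\,dM_u+c_0\int_0^td_u^2\big[(1-\iota_u)\,dN_u+\iota_u\lambda(u)\,du\big]\\&=c_0\,(g^2*dN)(t)+\int_0^t\big(d_uF_y-c_0d_u^2\iota_u\big)\,dM_u .\end{aligned}$$
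Integrate over $t$ and use Fubini's theorem:
$$\int_0^T\sqrt q\,|Y|\ge c_0N_{T/2}\int_0^{T/2}g^2+\int_0^TK\,dM.\tag{4.6}$$
Here $K_u$ is the integral of the last integrand over $t\in(u,T]$, so $K$ is predictable. As $q^t_{u-}\le q(t)$,
$$K_u^2\le2\|g\|_1\int_u^T|g(t-u)|\,q(t)\,dt+2\|g\|_2^4 .$$
We have $\|g\|_2\le2B$ and $\int_0^Td\bar N\le CTb$. So (4.4) gives $\int_0^TK^2d\bar N\le C\|g\|_2^2\Pi$. Apply (2.5) with the deterministic value $\varepsilon=\sqrt{x/T}/(U_T\|g\|_2)$. With probability at least $1-e^{-x}$,
$$-\int_0^TK\,dM\le C\,\Xi\,\|g\|_2\,U_T\sqrt{xT}.$$

Combine this with (4.5) and (4.6), using $\Pi\le\Xi TU_T^2$ and $N_{T/2}\ge TU_T/\Xi$. We find
$$\int_0^{T/2}g^2\le C\,\Xi^2\|g\|_2\sqrt{\frac{D+x}T}\le\frac12\|g\|_2^2+C\,\Xi^4\,\frac{D+x}T,$$
which is the claim. ∎

We now prove Theorem 4. Fix $\theta$, and let $E=\int_0^T(\lambda-\lambda_\theta)^2$. For another candidate $\theta'$, let $Z=(\lambda_{\theta'}-\lambda_\theta)/\Lambda\in[-1,1]$. The left-hand side of (1.1) equals
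$$\int Z\,dM+\int Z(\lambda-\lambda_\theta)-\frac D2.$$
Since $\Lambda\ge\max(b,|\lambda_\theta|)$, we have
$$\int|Z|\,|\lambda-\lambda_\theta|\le\sqrt{DE/b},\qquad\int Z^2\lambda\le D+\sqrt{DE/b}.$$

Apply (2.4) with $x=\Delta_{\theta'}+3\ell$, for every $\theta'$ and every deterministic value $b\in\{1,\dots,T^2\}$. Apply Proposition 1 with the same $x$, for every $\theta'$. All these bounds hold on an event $\Omega'\subset\Omega$ of probability at least $1-C/T$. On $\Omega'$, the left-hand side of (1.1) is at most
$$-\frac{3D}8+\frac98\sqrt{DE/b}+8x\le-\frac D4+\frac{3E}b+8\,\mathrm{pen}(\theta').$$
So, on $\Omega'$, any $\theta'$ that beats $\theta$ satisfies
$$D/4+\mathrm{pen}(\theta')\le3E/b+9\,\mathrm{pen}(\theta).$$
We also have $b\ge U_T/\Xi$ and $T\int_{T/2}^T(g_{\theta'}-g_\theta)^2\le2\,\mathrm{pen}(\theta)+2\,\mathrm{pen}(\theta')$. Proposition 1 therefore gives, on $\Omega'$,
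$$\mathrm{rad}(\theta)^2\le\frac{C\,\Xi^5}T\Big(\frac E{U_T}+\mathrm{pen}(\theta)\Big).$$

By antisymmetry, one of $\theta$ and $\tilde\theta$ beats the other. Hence $\|g_{\tilde\theta}-g_\theta\|_2\le\max(\mathrm{rad}(\theta),\mathrm{rad}(\tilde\theta))=\mathrm{rad}(\theta)$. Off $\Omega'$, this distance is at most $2B$.

By (4.2), $\|E\|_{(2)}\le CTU_T\{\|g_\theta-h\|_\star^2+(\nu_\theta-\mu)^2\}$. The Cauchy–Schwarz inequality, Lemma 2 and (2.2) finish the proof. ∎

### 4.3 Proof of Theorem 1

The dictionary has at most $2T^2$ elements. So at most $(142T^5)^n\le(T^8/2)^n$ elements of $\mathcal W$ have $n$ terms, and $\sum_\theta e^{-\Delta_\theta}\le1$.

For $u\in(0,T]$, let $\kappa_u=\sum_PP(u)P$, where $P$ runs over the three Legendre polynomials of the unit cell containing $u$. Then
$$Qf=\int_0^Tf(u)\kappa_u\,du,\qquad\int\kappa_u=1,\qquad|\kappa_u|\le9,$$
and the coefficients of $\kappa_u$ have $\ell_1$-norm at most $5$. Each dictionary element is $\sqrt5$-admissible. So Theorem 4 applies with $B=H+90$.

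It remains to find a candidate close to $h$ in the norm $\|\cdot\|_\star$, which at criticality is much stronger than the $\mathbb L_2$-norm.

**Lemma 4.** *Assume (H1) and (H2).*

*(i) If $d$ is bounded, supported in $(0,T]$, and $Qd=0$, then $\|d\|_\star\le C\|d\|_2$.*

*(ii) $\int_0^Th(u)\,\|\kappa_u-\kappa_1\|_\star^2\,du\le C$.*

**Proof.** Multiplying $h$ by a factor that increases to $1$ preserves the assumptions. By Fatou's lemma we may thus assume $\|h\|_1<1$. Apply $1-\cos kx\le k^2(1-\cos x)$ with $k=\lceil1/|\omega|\rceil$. Then (H2) gives
$$1-\mathrm{Re}\,\hat h(\omega)\ge\frac a4\min(1,\omega^2).\tag{4.7}$$

(i) The first three primitives $d_1,d_2,d_3$ of $d$ vanish at the integers, so $\|d_i\|_2\le\|d\|_2$. By (4.7), $|1+\hat\Psi|=|1-\hat h|^{-1}\le C(1+\omega^{-2})$. Hence
$$\|d+d*\Psi\|_2\le C(\|d\|_2+\|d_2\|_2),\qquad\|d*U\|_2=\|d_1+d_1*\Psi\|_2\le C(\|d_1\|_2+\|d_3\|_2).$$

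(ii) We have $|\hat\kappa_u-\hat\kappa_1|\le|e^{-i\omega u}-1|+C\min(1,|\omega|)$. With (4.7), this gives
$$\int_0^Th(u)\,|\hat\kappa_u-\hat\kappa_1|^2du\le C(1-\mathrm{Re}\,\hat h).$$
By Plancherel's identity, the renewal equation and Lemma 1,
$$\int_0^Th(u)\,\|(\kappa_u-\kappa_1)*\Psi\|_2^2\,du\le C\langle\Psi-h*\Psi,\Psi\rangle=C\langle h,\Psi\rangle\le C.$$
This handles the first term of $\|\cdot\|_\star^2$.

For the second term, $U$ varies by at most $C$ on unit intervals. So $|(\kappa_u-\kappa_1)*U(t)|\le U(t)-U(t-u)+C$. Finally,
$$\int h(u)\big(U(t)-U(t-u)\big)^2du\le U(t)\big(U(t)-h*U(t)\big)=U(t).\qquad∎$$

Let $\mathcal P$ attain $R_T(h)$. Write $e=e_{\mathcal P}$ and $\chi^2=\int_0^Te^2/h$. We decompose
$$Qh=\Big[Q(h-e)+\|e\|_1\kappa_1\Big]+\int_0^Te(u)(\kappa_u-\kappa_1)\,du.$$
The bracket has at most $3|\mathcal P|+3$ dictionary terms, whose coefficients have $\ell_1$-norm at most $5$.

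If $\chi>0$, we approximate the integral by Maurey's sampling method [20]. Let $\sigma(u)=1+\|\kappa_u-\kappa_1\|_\star$ and $I=\int_0^Te\sigma$. By the Cauchy–Schwarz inequality and Lemma 4(ii), $I\le C\chi$. Let $k=\lceil\chi\sqrt{T/\ell}\,\rceil$, draw $\xi_1,\dots,\xi_k$ independently with density $e\sigma/I$, and set
$$S=\frac Ik\sum_{i=1}^k\frac{\kappa_{\xi_i}-\kappa_1}{\sigma(\xi_i)}.$$
Then $\mathbb ES$ is the integral above, and $\mathbb E\|S-\mathbb ES\|_\star^2\le I^2/k$. The expected $\ell_1$-norm of the coefficients of $S$ is at most $10$. By Markov's inequality, some realization satisfies both bounds up to a factor $3$.

Add this realization to the bracket, merge repeated terms, and round the coefficients towards zero on $T^{-3}\mathbb Z$. At most $4T$ coefficients are rounded, and $\|g\|_\star\le\|g\|_2+C\sqrt T\|g\|_1$ by Lemma 1. So the rounding error is $O(T^{-3/2})$. We obtain $w\in\mathcal W$ with
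$$\|Qh-w\|_\star^2+\frac{(|w|+1)\ell}T\le CR_T(h).$$

Fix $m$. Take $g_\theta=\bar f_m-Q\bar f_m+w$ and $|\nu_\theta-\mu|\le H/T$. On $(0,T]$,
$$h-g_\theta=(\mathrm{Id}-Q)(h-\bar f_m)+(Qh-w).$$
Since $\bar h\in\mathcal K$, we have $\|h-\bar f_m\|_2\le\|h-f_m\|_2+2\|h-\bar h\|_2$. By Lemma 4(i),
$$\|g_\theta-h\|_\star^2\le C\big[\|f_m-h\|_2^2+\|h-\bar h\|_2^2+R_T(h)\big].$$
Because $\int_{T/2}^\infty h^2\le\|h-\bar h\|_2^2$, and by (2.2), the same bound holds for $\int_{T/2}^Tg_\theta^2$ and for $\int_T^\infty h^2$. Theorem 4 now gives the oracle inequality.

The first bound on $R_T$ comes from the trivial partition. The second comes from cutting $(0,A]$ into unit cells.

For nonincreasing $h$, let $\varepsilon=T^{-1/4}$, and consider the levels $H(1+\varepsilon)^{-i}$, down to the first one below $T^{-2}$. Isolate each unit cell in which $h$ crosses a level. The resulting partition has at most $C\ell/\varepsilon$ intervals. On each of them, either $e\le\varepsilon h$ or $h\le T^{-2}$. So $\chi^2\le\varepsilon^2+1/T$, and the third bound follows. ∎

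### 4.4 Proofs of Corollary 1 and Theorem 2

In the first list, take $z_\gamma=0$ if $\beta_\gamma^2\le\ell/T$. Otherwise round $\sqrt T\beta_\gamma$ towards zero, which is allowed because $|\beta_\gamma|\le\sqrt H$. The weight is at most $C(D+1)\ell$, so Theorem 1 gives Corollary 1.

For $\mathcal F_1$ and $\mathcal F_2$ we may assume $p\le2$. For $\mathcal F_1$ this follows from the compact support. For $\mathcal F_2$ with $p>2$, we use Hölder's inequality as in [21]. With $1/p+1/p'=1$,
$$\|\nabla^r_uh\|_2^2\le\|\nabla^r_uh\|_1^{2-p'}\|\nabla^r_uh\|_p^{p'}.$$
So $h$ lies in a ball of $\mathcal B^{\alpha p'/2}_{2,\infty}$, and these parameters give the same $\rho_2$.

Let $\varkappa=p(\alpha+1/2)$. By assumption $\varkappa>1$, that is, $p\alpha>2\alpha/(2\alpha+1)$. Use (2.6) with $\alpha_0>2\alpha/(2\alpha+1)$, together with $|h-\bar h|\le H$. This gives
$$\int_0^{T/2}(h-\bar h)^2\le C\tau^{p\min(\alpha,\alpha_0)}\le C\rho_1\le C\rho_2.$$

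*The class $\mathcal F_1$.* Use the second list, rounding each $\sqrt T\beta_\gamma$ towards zero. Let $n=T^{1/(2\alpha+1)}$ and $x_j=(n2^{-j})^\varkappa$. Then $n_j\le C2^j$, and by (2.6),
$$s_j\le T^{p/2}\|\beta_j\|_{\ell_p}^p\le C2^jx_j.$$
The squared rounding error is at most
$$\sum_{\gamma\in\Gamma}\min(\beta_\gamma^2,1/T)\le\frac CT\sum_j2^j\min(1,x_j)\le\frac{Cn}T.$$
For any $v\in(0,1)$ we have $\log\binom{2n_j+s_j}{s_j}\le C_vn_j^{1-v}s_j^v\le C_v2^jx_j^v$. Take $v<1/\varkappa$ when $2^j\le n$, and $v>1/\varkappa$ otherwise. The weight is then at most $C(n+\ell^2)$. Since $n/T=\rho_1$, Theorem 1 gives the result.

*The class $\mathcal F_2$.* Let $\varepsilon=\sqrt{\ell/T}$, so that $\varepsilon\le\rho_2$. Both $R_T(h)$ and $\int_{T/2}^\infty h^2$ are at most $C\varepsilon$. By (2.6),
$$\sum_\gamma\min(\beta_\gamma^2,\varepsilon^2)\le C\sum_{j\ge0}\min\big(\varepsilon2^{j/2},\ \varepsilon^{2-p}2^{-j(\varkappa-1)}\big)\le C\varepsilon^{\frac{2\alpha p}{2\alpha p+p-1}}=C\rho_2.$$
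Corollary 1 gives the result.

*The class $\mathcal F_3$.* Here $h(t)\le\min(H,1/t)$, so $\|h-\bar h\|_2^2\le H^2\tau+2/T$. Monotone functions from $[0,1]$ to $[0,1]$ have $\mathbb L_2$-entropy at most $C/\varepsilon$ at precision $\varepsilon$ [26, Theorem 2.7.5].

Cover $h$ at precision $\varepsilon$ on $(0,1]$, and at precision $\varepsilon2^{-j/4}$ on $(2^j,2^{j+1}]$. By scaling, the $j$-th block costs at most $C2^{-j/4}/\varepsilon$. So the whole class has entropy at most $C/\varepsilon$, and the weights of the third list are at most $CT^{1/3}$. Theorem 1 gives the result. ∎

### 4.5 Proof of Theorem 3

Take $\mu=a$ and a nonzero smooth function $\phi$, supported in $(0,1)$, with values in $[0,1]$. For $z\in\{0,\dots,n-1\}^k$ and $t>0$, set
$$h_z(t)=h^0(t)+\delta\eta\sum_{i=0}^{k-1}\phi(t/w-in-z_i).$$
Here $\delta>0$ is a small constant, and the other parameters are as follows.

- For $\mathcal F_1$: $w=T^{-1/(2\alpha+1)}$, $\ \eta=w^\alpha$, $\ n=2$, $\ k=\lfloor1/(2w)\rfloor$ and $h^0=0$.
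- For $\mathcal F_2$: $\eta=\rho_2$, $\ w=\eta^{(1-1/p)/\alpha}$, $\ n=\lfloor1/\eta\rfloor$, $\ k=\lfloor1/(\eta w)\rfloor$ and $h^0=0$.
- For $\mathcal F_3$: as for $\mathcal F_1$ with $\alpha=1$, but $h^0(t)=\delta\|\phi'\|_\infty(1-t)_+$.

In each case, for large $T$,
$$w\le1,\qquad T\eta^2w\le C\log n,\qquad k\eta^2w\ge c\rho_i.\tag{4.12}$$

We check that $h_z$ belongs to the class when $\delta$ is small. We always have $h_z\le H$ and $\|h_z\|_1\le1/2$, which gives (H1) and (H2). In the first two cases, the Besov norm is at most $C\delta\eta(kw)^{1/p}w^{-\alpha}\le C\delta$. In the second case, $h_z$ is supported in $[0,\eta^{-2}]$ and $\|h_z\|_2^2\le\delta^2\eta$, which gives the tail condition. In the third case, $h_z$ is nonincreasing.

Let $g=h_z-h_{z'}$. Then $\|g\|_2^2\le2\delta^2k\eta^2w$. Each block of $n$ slots contains exactly one bump of each kernel, so $|\int_0^tg|\le\delta\eta w$ for all $t$. Under $h_z$ we have $\|\Psi\|_1\le1$ and $U_T\le2$, hence $\|g\|_\star^2\le C\delta^2k\eta^2w$. By (4.2) and (4.12), the Kullback–Leibler divergence between the two laws satisfies
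$$\mathbb E_z\int_0^T\Big(\lambda_z\log\frac{\lambda_z}{\lambda_{z'}}-\lambda_z+\lambda_{z'}\Big)\le\frac1a\,\mathbb E_z\int_0^T(g*dN)^2\le C\delta^2k\log n.$$

By the Gilbert–Varshamov bound, there are at least $e^{ck\log n}$ words $z$ at mutual Hamming distance at least $k/8$. The corresponding kernels satisfy $\|h_z-h_{z'}\|_2^2\ge c\delta^2\rho_i$. For $\delta$ small enough, the divergences are below one tenth of the logarithm of the number of words. Fano's lemma [25, Theorem 2.5] then bounds the maximal risk of any estimator from below by $c\rho_i$. ∎
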